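# Optimal interior and boundary regularity for the two-phase continuous casting problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that bounded, sign-changing weak solutions of the continuous casting problem $\Delta_pu=\operatorname{div}(\beta(u)\mathbf v)+f$ are locally Lipschitz, for every $1<p<\infty$ and in every dimension. The enthalpy $\beta$ may be merely measurable and the velocity $\mathbf v$ merely Dini continuous. For constant axial velocity we give a necessary and sufficient condition for Lipschitz continuity up to the wall of the mould. When it fails, the gradient blows up like $|\log r|^{1/(p+1)}$, and we compute the leading constant.

## 1. Introduction

Let $N\ge2$, $1<p<\infty$ and $\Delta_pu=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$. The steady continuous casting problem in a cylinder $\mathcal C=\Omega'\times I$, with $\Omega'\subset\mathbb R^{N-1}$ and $I$ an open interval, is
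$$\Delta_pu=\partial_N(au+\ell\chi),\qquad 1_{\{u>0\}}\le\chi\le1_{\{u\ge0\}},\tag{1}$$
where $a\ge0$ and $\ell>0$. It is a special case of the Stefan problem with convection
$$\Delta_pu=\operatorname{div}(\eta\mathbf v)+f,\qquad \eta\in\beta(u).\tag{2}$$
Solutions belong to $W^{1,p}$ and satisfy the equation in distributions.

### Known results

Karakhanyan [K1] proved that, for $p>2$, bounded solutions of (1) have locally BMO gradient and are locally log-Lipschitz. For $p<2$ his method gives Hölder continuity. The general theory of the $p$-Laplacian gives $|\nabla u|^{p-2}\nabla u\in BMO_{\rm loc}$ for all $p$ [DKS], but does not bound the gradient.

Lipschitz continuity was known in two situations.

* **One phase** ($u\ge0$): see [K1] and Challal–Lyaghfouri [CL]. In [K1], linear growth at the wall is also proved for monotone one-phase solutions with $N=2<p$.
* **Two phases, $p=2$:** see Karakhanyan–Rodrigues [KR] for constant velocity, using the Alt–Caffarelli–Friedman formula, and Karakhanyan [K2] when $\mathbf v$ is the gradient of a harmonic function.

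There are also Lipschitz estimates for viscosity solutions of two-phase Bernoulli-type problems. De Silva–Savin [DS] treat uniformly elliptic operators and discuss extensions to some other homogeneous equations. Ferrari–Lederman [FL] treat the $p$-Laplacian with bounded right-hand side and the interface condition $u_\nu^+=G(u_\nu^-,x)$, $G>0$. These theorems do not cover (1). Its interface condition $(u_\nu^+)^{p-1}-(u_\nu^-)^{p-1}=\ell\nu_N$ depends on the normal and has no sign, the term $a\partial_Nu$ is not known to be bounded, and mushy regions may occur.

### New results

We consider, in an open set $\Omega\subset\mathbb R^N$,
$$\Delta_pu=\operatorname{div}\mathbf b,\qquad \mathbf b(x)=\mathbf Q(x,u(x))\ \text{ a.e. on }\{\nabla u\ne0\}.\tag{3}$$
Here $\mathbf Q:\overline\Omega\times\mathbb R\to\mathbb R^N$ is Borel and
$$|\mathbf b|\le K,\quad|\mathbf Q|\le K,\quad|\mathbf Q(x,t)-\mathbf Q(y,t)|\le K\omega(|x-y|),\tag{4}$$
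with $K>0$, $\omega$ nondecreasing and $\int_0^1\omega(r)\,dr/r<\infty$. No continuity or monotonicity in $t$ is assumed.

Locally this includes (2) whenever $\eta$ is bounded, $\beta$ is a Borel function or a monotone graph, $\mathbf v$ is Dini continuous, and $f\in L^q$ with $q>N$. Indeed, $\nabla u=0$ a.e. on the countably many level sets where a monotone graph is multivalued, and $f$ is the divergence of a Hölder field.

**Theorem A.** *Let $u\in W^{1,p}(B_R)$, $R\le1$, satisfy (3)–(4). Then*
$$\|\nabla u\|_{L^\infty(B_{R/2})}\le C(N,p,\omega)\Big(R^{-N/p}\|\nabla u\|_{L^p(B_R)}+K^{1/(p-1)}\Big).$$
*In particular, bounded solutions of (1) are locally Lipschitz for all $1<p<\infty$.*

**Theorem B.** *Let $u\in W^{1,p}(\Omega)$ satisfy (3)–(4) with $\omega(r)=r^\alpha$, $0<\alpha<1$. Let $\Gamma$ be a relatively open $C^{1,\alpha}$ part of $\partial\Omega$ with inner normal $n$, and let $u=g\in C^{1,\alpha}(\Gamma)$ on $\Gamma$. Assume that $\mathbf Q(x,t)\cdot n(x)$ is independent of $t$ for $x\in\Gamma$. Then near each point of $\Gamma$,*
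$$|\nabla u(x)|\le C\,|\log d(x)|^{1/(p+1)},\qquad d(x)=\operatorname{dist}(x,\partial\Omega).$$

For (2), the hypothesis on $\mathbf Q\cdot n$ holds if $\mathbf v$ is tangent to $\Gamma$.

**Theorem C.** *Let $\partial\Omega'$ be $C^{1,\alpha}$ and $\Gamma=\partial\Omega'\times I$. Let $u\in W^{1,p}(\mathcal C)$ be a bounded solution of (1) with $u=g\in C^{1,\alpha}(\Gamma)$ on $\Gamma$.*

*(a) If $\partial_Ng=0$ at every zero of $g$, then $u$ is locally Lipschitz in $\mathcal C\cup\Gamma$.*

*(b) If $g(x_0)=0$ and $\partial_Ng(x_0)\ne0$, then as $x\to x_0$,*
$$u(x)=-\operatorname{sgn}(\partial_Ng(x_0))\Big(c_*\log\frac1{|x-x_0|}\Big)^{\frac1{p+1}}\Big((x-x_0)\cdot n(x_0)+o(|x-x_0|)\Big),$$
*where*
$$c_*=\frac{(p+1)\,\ell\,|\partial_Ng(x_0)|\,|\nabla_\Gamma g(x_0)|}{\pi(p-1)^{3/2}}.$$
*In particular, $u$ is not Lipschitz at $x_0$, and $\{u=0\}$ is tangent to the wall there.*

Theorem A replaces the log-Lipschitz estimate of [K1] by the optimal one and removes the restriction $p>2$. It is optimal because $(1+\ell)^{1/(p-1)}x_N^+-x_N^-$ solves (1) with $a=0$ and is not $C^1$.

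The condition in C(a) is automatic when $g\ge0$. So C(a) extends the boundary estimate of [K1] to all $N$ and $p$, without monotonicity. Since the Dirichlet problem has bounded solutions (see [K1, Remark 3]), C(b) shows that the exponent in Theorem B is sharp even for smooth data.

To my knowledge, all three theorems are new in the stated generality even for $p=2$. The interior regularity of the free boundary is not studied here.

### Method

We choose $\Phi$ so that $\Phi(u)$ is linear when $u$ is an exact one-dimensional solution. A null-Lagrangian identity then shows that, where the gradient is large, $\Phi(u)$ is $p$-harmonic up to an error that is a small multiple of its distance from a linear function.

Several ingredients are borrowed. The large-gradient dichotomy follows [DS]. Comparison with one-dimensional solutions is familiar from linear laminates [CKV]. Tracking a logarithmic drift by projecting at each scale is in the spirit of [ASW].

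## 2. Preliminaries

In Sections 2 and 3, constants depend only on $N$ and $p$ unless stated otherwise. Put
$$A(z)=|z|^{p-2}z,\quad V(z)=|z|^{\frac{p-2}2}z,\quad\psi(z)=(1+|z|)^{p-2}|z|,\quad\Psi(z)=|z|\psi(z).$$
We write $\langle f\rangle_D$ for the mean of $f$ over $D$. The following standard inequalities hold for $|\nu|=1$:
$$\begin{gathered}(A(y)-A(z))\cdot(y-z)\simeq|V(y)-V(z)|^2,\qquad|A(\nu+z)-\nu|\simeq\psi(z),\\ |V(\nu+z)-\nu|^2\simeq\Psi(z)\simeq\tfrac1p|\nu+z|^p-\tfrac1p-\nu\cdot z,\\ |A(\nu+z)-\nu-A'(\nu)z|\le C\Psi(z).\end{gathered}\tag{5}$$
Since $\psi$ increases with $|z|$, we have $\psi(y)|z|\le\Psi(y)+\Psi(z)$. Also $\Psi(y+z)\le C(\Psi(y)+\Psi(z))$, and
$$|z|+\psi(z)\le C\big(\Psi(z)^{1/2}+\Psi(z)\big).\tag{6}$$

Write $x=(x_1,x')$. Throughout, $D_r$ is either $B_r$ (the *interior case*) or $B_r\cap\{x_1>0\}$ (the *boundary case*). Besides linear elliptic theory [GT], we use three classical facts.

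**(F1) Chain rule** [MM]. If $\Phi$ is a primitive of a bounded Borel function $\Phi'$ and $u\in W^{1,p}$, then $\nabla\Phi(u)=\Phi'(u)\nabla u$ a.e.

**(F2) Regularity of $p$-harmonic functions** [D, T, L]. Let $h$ be $p$-harmonic in $D_1$ with $\|\nabla h\|_{L^p}\le\Lambda$. In the boundary case, assume that $h$ equals a linear function of slope at most $1$ on the flat boundary. Then $\|\nabla h\|_{C^{\alpha_0}(\overline{D}_{1/2})}\le C(N,p,\Lambda)$, where $\alpha_0=\alpha_0(N,p)\in(0,1)$.

**(F3) Lipschitz truncation** [AF, DMS]. For $\phi\in W_0^{1,p}(D_1)$ there is a Lipschitz function $\phi_1$, vanishing on $\partial D_1$, with $|\nabla\phi_1|\le C$. It agrees with $\phi$ a.e. where the maximal function of $|\nabla\phi|$ is at most $2$. By the weak $(1,1)$ inequality,
$$|\{\phi_1\ne\phi\}|\le C\int_{\{|\nabla\phi|>1\}}|\nabla\phi|.$$

## 3. A gradient estimate at one point

Let $R\le1$ and $u\in W^{1,p}(D_R)$. We make two assumptions.

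**(H1)** We have $\operatorname{div}(A(\nabla u)-b-F)=0$ in $D_R$. Here $|b|\le1$, and $b=Q(u)$ a.e. on $\{\nabla u\ne0\}$ for a Borel map $Q$ with $|Q|\le1$. For every $r\le R$, $|F|\le\omega(r)(1+|\nabla u|^{p-1})$ in $D_r$.

**(H2)** In the boundary case, $Q\cdot e_1\equiv0$ and $u=g$ on the flat boundary. The function $g$ is Lipschitz and $|\nabla g-\tau|\le\omega(r)$ for $|x'|\le r\le R$, where $\tau\perp e_1$ and $|\tau|\le1$.

In the interior case put $L=0$ and $X=\mathbb R^N$. In the boundary case put $L=|\tau|\sup_t|Q(t)\cdot\tau|\le1$ and $X=\tau+\mathbb Re_1$. Let
$$G(r)=\langle|\nabla u|^p\rangle_{D_r}^{1/p}.$$

**Proposition 1.** *For $0<r\le R$,*
$$G(r)^{p+1}\le C(N,p,\omega)\big(1+G(R)^{p+1}+L\log(R/r)\big).$$

The hypotheses are preserved by $u\mapsto u(R\,\cdot)/R$, so we take $R=1$ in the proof.

### 3.1. The change of unknown

For $\xi\in X$ with $|\xi|$ large, define
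$$\mu_\xi(t)=\Big(1+\frac{Q(t)\cdot\xi}{|\xi|^p}\Big)^{\frac1{p-1}},\qquad\Phi_\xi(t)=\int_0^t\frac{ds}{\mu_\xi(s)},\qquad v_\xi=\Phi_\xi(u).$$
Then
$$\tfrac12\le\mu_\xi\le2,\qquad|\mu_\xi-1|\le C|Q\cdot\xi|\,|\xi|^{-p},\qquad|\nabla_\xi\mu_\xi|\le C|\xi|^{-p}.\tag{7}$$
Define the excess and the error by
$$E(r,\xi)=|\xi|^{-p/2}\big\langle|V(\nabla v_\xi)-V(\xi)|^2\big\rangle_{D_r}^{1/2},\qquad\sigma(r,\xi)=\omega(r)+L|\xi|^{-p-1}.$$

Given $(r,\xi)$, put $M=|\xi|$, $\nu=\xi/M$ and $\delta=M^{1-p}$. On $D_1$ set
$$\tilde u=\frac{u(r\,\cdot)}{Mr},\quad\tilde b=\delta\, b(r\,\cdot),\quad\tilde F=\delta F(r\,\cdot),\quad v=\frac{v_\xi(r\,\cdot)}{Mr},\quad w=v-\nu\cdot x.\tag{8}$$
Let $b^\perp=\tilde b-(\tilde b\cdot\nu)\nu$. Let $\gamma=0$ in the interior case and $\gamma(x)=w(0,x')$ in the boundary case. In the latter case, $\nabla\gamma=M^{-1}(\nabla g/\mu_\xi(g)-\tau)(rx')$ and $Q\cdot\xi=Q\cdot\tau$. Hence (5) and (7) give
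$$\int_{D_1}\Psi(\nabla w)\simeq E^2,\qquad|\tilde F|\le C\omega(r)(1+\psi(\nabla w)),\qquad|\nabla\gamma|\le C\sigma.\tag{9}$$

**Lemma 2.** *For $\phi\in W_0^{1,p}(D_1)$,*
$$\int A(\nabla v)\cdot\nabla\phi=\int\Big(b^\perp+\tilde F-(\tilde b\cdot\nu)(A(\nabla v)-\nu)\Big)\cdot\nabla\phi.\tag{10}$$
*If $\phi$ is also Lipschitz, then*
$$\Big|\int b^\perp\cdot\nabla\phi\Big|\le2\delta\int|\nabla w||\nabla\phi|.\tag{11}$$

*Proof.* By (F1), $A(\nabla\tilde u)=(1+\tilde b\cdot\nu)A(\nabla v)$ a.e.; both sides vanish where $\nabla\tilde u=0$. Therefore
$$A(\nabla\tilde u)-\tilde b=A(\nabla v)+(\tilde b\cdot\nu)(A(\nabla v)-\nu)-b^\perp,$$
which proves (10).

Let $\Pi$ be a primitive of $t\mapsto\delta Q(Mrt)/\mu_\xi(Mrt)$. By (F1), $\nabla\Pi_i(\tilde u)=\tilde b_i\nabla v$. The $L^1$ field
$$Z_i=\sum_j\partial_j\big(\nu_j\Pi_i(\tilde u)-\nu_i\Pi_j(\tilde u)\big)$$
is divergence free by antisymmetry. Explicitly,
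$$Z=(\nu\cdot\nabla v)\tilde b-(\tilde b\cdot\nabla v)\nu=b^\perp+(\nu\cdot\nabla w)\tilde b-(\tilde b\cdot\nabla w)\nu.$$
Now $\int Z\cdot\nabla\phi=0$ gives (11). ∎

### 3.2. Decay of the excess

**Lemma 3.** *There are $\theta,\bar\varepsilon\in(0,\frac14)$ and $\bar M,C_0\ge1$ with the following property. Let $\xi\in X$ with $|\xi|\ge\bar M$, and suppose that $E=E(r,\xi)$ and $\sigma=\sigma(r,\xi)$ are at most $\bar\varepsilon$. Then there is $\xi'\in X$ with*
$$E(\theta r,\xi')\le\tfrac14E+C_0\sigma,\qquad|\xi'-\xi|\le C_0|\xi|(E+\sigma).$$

*Proof.* Use the notation (8) and put $\mathcal E=E+\sigma$. Let $h$ be the $p$-harmonic function for which $\phi:=v-\gamma-h\in W_0^{1,p}(D_1)$.

Among functions with its boundary values, $h$ minimizes $\int(\frac1p|\nabla h|^p-\frac1p-\nu\cdot(\nabla h-\nu))$. By (5), $\int\Psi(\nabla h-\nu)\le C\int\Psi(\nabla w-\nabla\gamma)$. Together with (6) and (9), this gives
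$$\int\Psi(z)\le C\mathcal E^2,\qquad\int\big(|z|+\psi(z)\big)\le C\mathcal E\qquad\text{for }z=\nabla w,\ \nabla h-\nu,\ \nabla\phi.\tag{12}$$

*Step 1: comparison.* We have
$$c\int|V(\nabla v)-V(\nabla h)|^2\le\int(A(\nabla v)-A(\nabla h))\cdot\nabla\gamma+\int A(\nabla v)\cdot\nabla\phi.$$
The first term on the right is at most $C\sigma\mathcal E$. We expand the second by (10). By (9) and (12), the term with $\tilde F$ is at most $C\sigma\mathcal E$, and the term with $\tilde b\cdot\nu$ is at most $C\delta\mathcal E^2$.

For the term with $b^\perp$, take $\phi_1$ from (F3) and let $O=\{\phi_1\ne\phi\}$. Then $|O|\le C\mathcal E^2$. Off $O$, the gradient $\nabla\phi=\nabla\phi_1$ is bounded. Hence
$$\int|\nabla(\phi-\phi_1)|+\int|\nabla\phi_1|^2\le C|O|+C\int\Psi(\nabla\phi)\le C\mathcal E^2.$$
Separating the cases $|\nabla w|\le1$ and $|\nabla w|>1$ shows that $|\nabla w||\nabla\phi_1|\le C\Psi(\nabla w)+|\nabla\phi_1|^2$. Use $|b^\perp|\le\delta$ for $\phi-\phi_1$ and (11) for $\phi_1$. This gives $|\int b^\perp\cdot\nabla\phi|\le C\delta\mathcal E^2$. Altogether,
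$$\int_{D_1}|V(\nabla v)-V(\nabla h)|^2\le C(\delta\mathcal E^2+\sigma\mathcal E).\tag{13}$$

*Step 2: regularity of $h$.* By (F2) and (12), $|\nabla h-\nu|\le\frac12$ in $D_{1/2}$ if $\bar\varepsilon$ is small. There $h-\nu\cdot x$ solves a linear divergence-form equation with coefficient matrix $\int_0^1A'(\nu+t(\nabla h-\nu))\,dt$. This matrix is uniformly elliptic and bounded in $C^{\alpha_0}$. In the boundary case, $h-\nu\cdot x$ vanishes on the flat boundary. Schauder estimates [GT, §8.11] give
$$\|\nabla h-\nu\|_{C^{\alpha_0}(\overline D_{1/4})}\le C\|\nabla h-\nu\|_{L^2(D_{1/2})}\le C\mathcal E.\tag{14}$$

*Step 3: the new slope.* Put $\zeta=\nabla h(0)$ and $\xi'=M\zeta$. Then $\xi'\in X$ and $|\xi'-\xi|\le CM\mathcal E$. We have $\nabla v_{\xi'}=\Theta\nabla v_\xi$ with $\Theta=\mu_\xi(u)/\mu_{\xi'}(u)$, and $|\Theta-1|\le C\delta\mathcal E$ by (7). Using (13) and (14), for $\theta<\frac14$ we obtain
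$$\begin{aligned}E(\theta r,\xi')&\le C\big\langle|V(\nabla v)-V(\zeta)|^2\big\rangle_{D_\theta}^{1/2}+C\delta\mathcal E\\&\le C\theta^{\alpha_0}\mathcal E+C\theta^{-N/2}\big(\sqrt\delta\,\mathcal E+\sqrt{\sigma\mathcal E}\big).\end{aligned}$$
Choose $\theta$ small, then $\bar M$ large, and apply Young's inequality to the last term. ∎

**Lemma 4.** *For each $\varepsilon>0$ there are $\rho,R_\varepsilon\in(0,1)$ and $\bar M_\varepsilon$, depending only on $\varepsilon,N,p,\omega$, with the following property. If $r\le R_\varepsilon$ and $G(\rho r)\ge G(r)\ge\bar M_\varepsilon$, then there is $\xi\in X$ with*
$$\tfrac14G(r)\le|\xi|\le CG(r),\qquad E(\rho r,\xi)\le\varepsilon.$$

*Proof.* Define $\tilde u,\tilde b,\tilde F$ as in (8), now with $M=G(r)$ and $\delta=M^{1-p}$. Let $\gamma=0$ in the interior case and $\gamma=(g(rx')-r\tau\cdot x)/(Mr)$ in the boundary case. Then $|\nabla\gamma|\le\omega(r)$, which we may assume is at most $1$.

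Let $h$ be $p$-harmonic with the boundary values of $\tilde u-\gamma$, so that $\|\nabla h\|_{L^p}\le C$. Testing with $\tilde u-\gamma-h$ gives
$$\int_{D_1}|V(\nabla\tilde u)-V(\nabla h)|^2\le C(\delta+\omega(r)).$$
Put $\zeta=\nabla h(0)$ and $\xi=M\zeta\in X$. By (F2), $|\zeta|\le C$. Given $\varepsilon'>0$, (F2) also lets us choose $\rho$, and then $R_\varepsilon$ and $\bar M_\varepsilon$, so that
$$\langle|V(\nabla\tilde u)-V(\zeta)|^2\rangle_{D_\rho}^{1/2}\le\varepsilon'.$$
The assumption $G(\rho r)\ge M$ implies $|\zeta|^{p/2}\ge1-\varepsilon'$, so $|\zeta|\ge\frac14$ for small $\varepsilon'$. By (7), $E(\rho r,\xi)\le C(\varepsilon'+\delta)$. This is at most $\varepsilon$ if $\varepsilon'$ is small and $\bar M_\varepsilon$ is large. ∎

### 3.3. Iteration

Fix $\varepsilon_1\le\bar\varepsilon$ with $(1\pm2C_0\varepsilon_1)^{p+1}\in[\frac12,2]$. For $\varepsilon\le\varepsilon_1$, adjust the constants of Lemma 4 so that $\bar M_\varepsilon\ge\bar M$ and
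$$\omega(R_\varepsilon)+\bar M_\varepsilon^{-1}+\bar M_\varepsilon^{1-p}\le\varepsilon/(2C_0).\tag{15}$$

An *$\varepsilon$-chain* is a finite or infinite sequence $(r_k,\xi_k)$ with $r_k=\theta^kr_0$, constructed as follows. It starts from $r_0\le R_\varepsilon$ and $\xi_0\in X$ with $|\xi_0|\ge\bar M_\varepsilon$ and $E(r_0,\xi_0)\le\varepsilon$. Whenever $|\xi_k|\ge\bar M_\varepsilon$, it may be continued by taking $\xi_{k+1}$ from Lemma 3.

Write
$$M_k=|\xi_k|,\quad E_k=E(r_k,\xi_k),\quad\omega_k=\omega(r_k),\quad y_k=M_k^{p+1},\quad q_k=y_kE_k.$$
By (15) and induction, $E_k\le\varepsilon$, so Lemma 3 does apply at each step. Moreover $y_{k+1}/y_k\in[\frac12,2]$, and $G(r_k)\le C_2M_k$ for a constant $C_2\ge32$. Lemma 3 gives
$$q_{k+1}\le\tfrac12q_k+2C_0(L+\omega_ky_k),\qquad|y_{k+1}-y_k|\le C_1(q_k+L+\omega_ky_k).\tag{16}$$
Thus $Y_k=y_k+2C_1q_k$ satisfies $Y_{k+1}\le(1+C\omega_k)Y_k+CL$. The Dini condition bounds $\sum\omega_k$, so
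$$y_k\le C(N,p,\omega)\,(y_0+Lk).\tag{17}$$

**Lemma 5.** *Let $T\ge\max(G(R_\varepsilon),C_2\bar M_\varepsilon)$. Suppose that $r<R_\varepsilon$ and $G(r)>\rho^{-N/p}T$. Then there are an $\varepsilon$-chain with $T/4\le M_0\le CT$ and an index $j$ in it such that $r\le r_j$ and $G(r)\le CM_j$.*

*Proof.* Since $G$ is continuous, there is a smallest $s\in(r,R_\varepsilon]$ with $G(s)=T$. Then $G\ge T$ on $[r,s]$. From $G(r)\le(s/r)^{N/p}T$ we get $r<\rho s$.

Lemma 4, applied at radius $s$, starts a chain at $r_0=\rho s$. As long as $r_k\ge r$, we have $M_k\ge G(r_k)/C_2\ge\bar M_\varepsilon$, so the chain continues. Take $j$ with $\theta r_j<r\le r_j$. ∎

*Proof of Proposition 1.* Take $\varepsilon=\varepsilon_1$ and the smallest admissible $T$. Then $T\le C(N,p,\omega)(1+G(1))$. If $r\ge R_\varepsilon$ or $G(r)\le\rho^{-N/p}T$, the estimate is immediate. Otherwise combine Lemma 5 with (17) and $j\le\log(1/r)/\log(1/\theta)$. ∎

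## 4. Proofs of Theorems A and B

**Proof of Theorem A.** Dividing $u$ by $K^{1/(p-1)}$, we may assume $K=1$. Fix $x_0\in B_{R/2}$ and put $Q=\mathbf Q(x_0,\cdot)$. Let $b=Q(u)$ on $\{\nabla u\ne0\}$, let $b=\mathbf b$ elsewhere, and let $F=\mathbf b-b$.

Then (H1) holds on $B_{R/2}(x_0)$. Proposition 1, with $L=0$, bounds the means of $|\nabla u|^p$ on all small balls centred at $x_0$. The Lebesgue differentiation theorem finishes the proof. ∎

**Proof of Theorem B.** We work near a compact subset of $\Gamma$. From now on constants may depend on this set and on the data. Dividing $u$ by a constant, we assume $K\le\frac12$ and $|\nabla_\Gamma g|\le1$.

Given $\bar x\in\Gamma$, choose coordinates with $\bar x=0$ and $n(\bar x)=e_1$. Locally $\Omega=\{x_1>\varrho(x')\}$, with $\varrho(0)=0$ and $\nabla\varrho(0)=0$. The flattening map $x\mapsto(x_1-\varrho(x'),x')$ has Jacobian matrix $J$ with $\det J=1$ and $|J-\mathrm{Id}|\le C|x|^\alpha$. In the new variables,
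$$\operatorname{div}\big(JA(J^T\nabla u)-J\mathbf b\big)=0.$$

By hypothesis there is a constant vector $\mathbf c$ with $|\mathbf c|\le K$ such that $Q=\mathbf Q(\bar x,\cdot)-\mathbf c$ is orthogonal to $e_1$. Let $b=Q(u)$ on $\{\nabla u\ne0\}$, let $b=\mathbf b-\mathbf c$ elsewhere, and put
$$F=A(\nabla u)-JA(J^T\nabla u)+J\mathbf b-b-\mathbf c.$$
Then (H1) and (H2) hold up to a uniform radius, with modulus $Cr^\alpha$ and $\tau=\nabla_\Gamma g(\bar x)$. Denote the corresponding $L$ by $L_{\bar x}$.

Let $G_{\bar x}(r)=\langle|\nabla u|^p\rangle_{\Omega\cap B_r(\bar x)}^{1/p}$ in the original variables. The flattening is bi-Lipschitz, so Proposition 1 gives a uniform $R_0>0$ such that
$$G_{\bar x}(r)^{p+1}\le C\big(1+G_{\bar x}(R)^{p+1}+L_{\bar x}\log(R/r)\big),\qquad0<r\le R\le R_0.\tag{18}$$
If $\bar x$ is a boundary point nearest to $x$ and $d=d(x)$, Theorem A gives
$$\|\nabla u\|_{L^\infty(B_{d/2}(x))}\le C(1+G_{\bar x}(2d)).\tag{19}$$
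Combine (19) with (18) for $R=R_0$. ∎

## 5. Proof of Theorem C

Dividing $u$ by a positive constant preserves the form of (1), with new $a$ and $\ell$. It also preserves the assertions of the theorem. So we keep the normalization of Section 4. All rotations are chosen to fix $e_N$.

By Theorem B, $\nabla u\in L^q$ locally up to $\Gamma$ for every finite $q$. Hence $u\in C^{1/2}$ locally up to $\Gamma$. Assuming, as we may, that $\alpha\le\frac12$, we can therefore use $\mathbf Q(x,t)=(au(x)+\ell1_{\{t>0\}})e_N$ and $\mathbf c=au(\bar x)e_N$ in Section 4. This gives
$$Q(t)=\ell1_{\{t>0\}}e_N,\qquad L_{\bar x}=\ell|\tau||\tau_N|,\qquad\omega(r)=Cr^\alpha.\tag{20}$$
In a neighbourhood where $u$ does not vanish, we can instead take $\mathbf Q$ independent of $t$ and $Q=0$. There (18) holds with $L_{\bar x}=0$.

### 5.1. Part (a)

By (19), it suffices to bound $G_{\bar x}$ uniformly. If $L_{\bar x}=0$, this follows from (18). Otherwise $\tau\ne0$, and $t=|g(\bar x)|>0$ by hypothesis. Put $s=2t/|\tau|$.

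If $s\le R_0$ and $\omega(s)\le|\tau|/2$, then in the flattened variables $g$ has a zero within distance $s$ of the origin. At that zero $\partial_Ng=0$, so $|\tau_N|\le Cs^\alpha$. In the remaining cases $|\tau_N|\le|\tau|\le Cs^\alpha$ as well. Thus $L_{\bar x}\le C|\tau|s^\alpha\le Ct^\alpha$.

Since $u\in C^{1/2}$, it has no zero in $\mathcal C\cap B_{ct^2}(\bar x)$ for a small uniform $c>0$. The quantity $t^\alpha\log(R_0/(ct^2))$ is bounded, so (18) bounds $G_{\bar x}(r)$ for $r\ge ct^2$. For smaller $r$, apply (18) with $R=ct^2$ and $L_{\bar x}=0$. ∎

### 5.2. A comparison principle

**Lemma 6.** *Let $u$ be a bounded solution of (1). Let $\mu\ge1$ be a constant, and put $\vartheta=\mu^{p-1}-1$ and $v=u^+/\mu-u^-$. Let $U\Subset\mathcal C$ be open, and let $\varphi\in C^2(\overline U)$ satisfy*
$$\partial_N\varphi>0,\qquad\Delta_p\varphi\le0,\qquad\ell\,\partial_N\varphi\ge\vartheta|\nabla\varphi|^p.\tag{21}$$
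*Then $\max_{\overline U}(v-\varphi)=\max_{\partial U}(v-\varphi)$.*

*Proof.* Conditions (21) are unaffected by adding constants to $\varphi$. So it suffices to assume $v<\varphi$ on $\partial U$ and show that $\zeta=(v-\varphi)^+$ vanishes. By Theorem A, $\zeta$ is Lipschitz, and it has compact support in $U$.

We have $A(\nabla u)=(1+\vartheta\chi)A(\nabla v)$. With $W=\ell e_N-\vartheta A(\nabla\varphi)$, the equation gives
$$\int(1+\vartheta\chi)(A(\nabla v)-A(\nabla\varphi))\cdot\nabla\zeta=\int\zeta\Delta_p\varphi+a\int u\,\partial_N\zeta+\int\chi W\cdot\nabla\zeta.$$
The first term on the right is nonpositive.

For the second term, note that $u=H'(v)$ for the convex function $H(t)=\frac12(\mu(t^+)^2+(t^-)^2)$. Since $\partial_N\varphi>0$, we have $u\,\partial_N\zeta\le\partial_N[H(\varphi+\zeta)-H(\varphi)]$. The right side has integral zero.

For the third term, let $\zeta_1=(\varphi+\zeta)^+-\varphi^+\ge0$. Then
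$$\chi\nabla\zeta=\nabla\zeta_1-1_{\{v>\varphi\}}(\chi-1_{\{\varphi>0\}})\nabla\varphi.$$
On $\{v>\varphi\}$ we have $\chi\ge1_{\{\varphi>0\}}$, and $W\cdot\nabla\varphi\ge0$ by (21). So the third term is at most $\int W\cdot\nabla\zeta_1=\vartheta\int\zeta_1\Delta_p\varphi\le0$.

Strict monotonicity of $A$ now gives $\nabla\zeta=0$, hence $\zeta=0$. ∎

We turn to part (b). Take $\bar x=x_0=0$. The symmetry $(u,\chi)\mapsto(-u,1-\chi)$ lets us assume $\tau_N>0$. Let $G$ be the function of Section 3 for the flattened problem at $0$.

### 5.3. The gradient is unbounded

**Lemma 7.** $\limsup_{r\to0}G(r)=\infty$.

*Proof.* Suppose that $G$ is bounded. Then (19) and (18), with $R=2|x|$, give $|\nabla u(x)|\le C(1+\log(|x|/d(x)))$ near $0$. After flattening, the functions $u(rx)/r$ are therefore bounded in $W^{1,N+1}$ on each fixed half-ball. Along a sequence $r\to0$ they converge locally uniformly on $\{x_1\ge0\}$ to a function $u_0$. Integrating the gradient bound in the direction $e_1$ gives
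$$|u_0(x)-\tau\cdot x|\le C(x_1|x|)^{1/2}.\tag{22}$$

The unflattened rescalings have the same limit in $\{x_1>0\}$. Conditions (21) are invariant under $\varphi\mapsto r\varphi(\cdot/r)$. Hence the conclusion of Lemma 6 holds for $u_0$ and its rescalings. By exhaustion, it holds on every bounded open $U\subset\{x_1>0\}$.

*Step 1: a linear upper bound.* On $D_R$ consider
$$\varphi=\tau\cdot x+\bar mx_1+\frac{\tau_N}{4R}\big(|x'|^2-\Lambda x_1^2\big).$$
Here $\partial_N\varphi\ge\tau_N/2$, and $\Delta_p\varphi\le0$ if $\Lambda=\Lambda(N,p)$ is large. On the flat boundary, $\varphi\ge u_0$. On the spherical boundary,
$$\varphi-\tau\cdot x\ge\tfrac14\tau_NR+\big(\bar m-\tfrac14\tau_N(1+\Lambda)\big)x_1.$$
By (22), $\varphi\ge u_0$ there too if $\bar m$ is large, independently of $R$. Apply the comparison principle with $\mu=1$ and let $R\to\infty$. This gives $u_0\le\tau\cdot x+\bar mx_1$. Enlarge $\bar m$ so that $\bar m\ge|u_0(e_1)|$.

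*Step 2: improving the best bound.* Fix $\mu>1$ with $\vartheta(\bar m+2)^p\le\ell\tau_N/2$. Put $\kappa=1-1/\mu$ and $v_0=u_0-\kappa u_0^+$. Define
$$m^*=\sup_{x_1>0}\frac{v_0(x)-\tau\cdot x}{x_1}\in[-\bar m,\bar m],\qquad\xi^*=\tau+m^*e_1\ne0.$$

Take a smooth domain $U$ with $D_1\subset U\subset D_2$. Take a smooth function $h_0\not\equiv0$ on $\partial U$, supported in $\{x_1=0\}$, with $0\le h_0\le(\tau\cdot x)^+$. For a constant $\varepsilon'>0$, solve
$$\operatorname{tr}(A'(\xi^*)D^2h)=\varepsilon'\ \text{ in }U,\qquad h=h_0\ \text{ on }\partial U.$$
The solution for $\varepsilon'=0$ is at least $2cx_1$ in $D_{1/2}$ by Hopf's lemma, and it differs from $h$ there by $O(\varepsilon'x_1)$. Fix $\varepsilon'$ so small that $h\ge cx_1$ in $D_{1/2}$.

For small $t\in(0,\kappa]$, the function $\varphi=\xi^*\cdot x-th$ satisfies (21), because $\nabla\varphi=\xi^*+O(t)$ and $\Delta_p\varphi=-t(\varepsilon'+O(t))$. For every $R>0$ we have $v_0(Rx)/R\le\varphi$ on $\partial U$. Indeed, $v_0\le\xi^*\cdot x$ everywhere, and $v_0=\tau\cdot x-\kappa(\tau\cdot x)^+$ on $\{x_1=0\}$.

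By comparison, $v_0\le\xi^*\cdot x-ctx_1$ in $D_{R/2}$ for all $R$. This contradicts the definition of $m^*$. ∎

### 5.4. The drift of the normal slope

We now work in the flattened variables. Let $\mathsf a=A'(\pm e_1)=\operatorname{diag}(p-1,1,\dots,1)$ and $\mathcal L=\operatorname{div}(\mathsf a\nabla\,\cdot)$. The function
$$P(x)=x_1\big(x_1^2/(p-1)+|x'|^2\big)^{-N/2}$$
satisfies $\mathcal LP=0$ away from $0$. Fix a radial cutoff $\eta\in C_c^\infty(B_1)$ equal to $1$ on $B_{1/2}$, and put $\eta_r=\eta(\cdot/r)$. Define
$$S_r(f)=c_N\int_{D_r\setminus D_{r/2}}f\,\mathcal L(P\eta_r),\qquad c_N^{-1}=\tfrac12(p-1)^{3/2}|\mathbb S^{N-1}|.$$

Then $S_r(f)=S_1(f(r\,\cdot)/r)$, and $S_r(\tau\cdot x)=0$ by symmetry. Also $S_r(x_1)=1$. To see this, substitute $x_1=\sqrt{p-1}\,\tilde x_1$, which produces the factor $(p-1)^{3/2}$. Green's formula for the Laplacian then gives $N\int_{\mathbb S^{N-1}\cap\{\tilde x_1>0\}}\tilde x_1^2=\frac12|\mathbb S^{N-1}|$.

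The function $\phi=P(\eta_1-\eta_\theta)$ is smooth and vanishes on $\partial D_1$. For $w\in W^{1,p}(D_1)$, integration by parts gives
$$S_\theta(w)-S_1(w)=c_N\int_{D_1}\mathsf a\nabla w\cdot\nabla\phi+c_N(p-1)\int_{\{x_1=0\}}w\,\partial_1\phi.\tag{23}$$
On $\{x_1=0\}$ we have $\partial_1\phi=|x'|^{-N}(\eta_1-\eta_\theta)$. Also $\int_{\mathbb S^{N-2}}(\tau\cdot x')^+=|\tau||\mathbb S^{N-1}|/(2\pi)$. Polar coordinates therefore give
$$c_N(p-1)\int_{\{x_1=0\}}(\tau\cdot x)^+\partial_1\phi=\frac{|\tau|\log(1/\theta)}{\pi\sqrt{p-1}}.\tag{24}$$

Along an $\varepsilon$-chain write $\xi_k=\tau+m_ke_1$, and put
$$s_k=S_{r_k}(v_{\xi_k}),\qquad z_k=-|s_k|^ps_k,$$
$$\mathcal E_k=E_k+\sigma(r_k,\xi_k),\qquad\lambda_k=\mathcal E_k+M_k^{1-p}+M_k^{-1}.$$
By (15), $\lambda_k\le C\varepsilon$. Let $b_*=c_*\log(1/\theta)>0$.

**Lemma 8.** *For small $\varepsilon$, the numbers $z_k$ and $-m_k$ have one common sign along the chain. Moreover $|z_k|=y_k(1+O(\lambda_k))$, and*
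$$z_{k+1}-z_k=b_*+O\big(\lambda_k(1+q_k)+\omega_ky_k\big).\tag{25}$$
*The implied constants are independent of $\varepsilon$, $k$ and the chain.*

*Proof.* Use the notation (8) at $(r_k,\xi_k)$. By (20), $\Phi_{\xi_k}(t)=t-\kappa_kt^+$, where
$$\kappa_k=1-(1+\ell\tau_NM_k^{-p})^{-\frac1{p-1}}=\frac{\ell\tau_N}{p-1}M_k^{-p}\big(1+O(M_k^{-p})\big).$$
Since $g(0)=0$,
$$M_kw(0,x')=-\kappa_k(\tau\cdot x)^++O(\omega_k).\tag{26}$$
By (6), (9) and Poincaré's inequality, $\|w\|_{L^1(D_1)}\le C\mathcal E_k$. Hence
$$s_k=m_k+M_kS_1(w)=m_k+O(M_k\mathcal E_k).\tag{27}$$
As $|m_k|=M_k+O(1)$, this proves the formula for $|z_k|$.

For the fixed function $\phi$ above, (9)–(11) give $\int A(\nabla v)\cdot\nabla\phi=O(\delta\mathcal E_k+\omega_k)$. Since $|A'(\nu)-\mathsf a|\le C/M_k$, the last inequality in (5) yields
$$\int\mathsf a\nabla w\cdot\nabla\phi=O(\lambda_k\mathcal E_k+\omega_k).\tag{28}$$

Next,
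$$s_{k+1}-s_k=M_k\big(S_\theta(w)-S_1(w)\big)+(\kappa_k-\kappa_{k+1})S_{r_{k+1}}(u^+).$$
Lemma 3 gives $|\kappa_k-\kappa_{k+1}|\le CM_k^{-p}\mathcal E_k$, and Poincaré's inequality gives $|S_{r_{k+1}}(u^+)|\le CM_k$. Now use (23), (24), (26) and (28), together with $LM_k^{-p}\le M_k\mathcal E_k$. We obtain
$$s_{k+1}-s_k=-\frac{b_*}{p+1}M_k^{-p}+O\big(M_k(\lambda_k\mathcal E_k+\omega_k)\big).$$

In particular $|s_{k+1}-s_k|\le CM_k\mathcal E_k$. With (27), this proves the assertion on signs. By the mean value theorem,
$$z_{k+1}-z_k=-(p+1)M_k^p(1+O(\lambda_k))(s_{k+1}-s_k).$$
Since $y_k\mathcal E_k=q_k+L+\omega_ky_k$, (25) follows. ∎

### 5.5. Conclusion of part (b)

Along an $\varepsilon$-chain we have $\omega_k\le\varepsilon\theta^{\alpha k}$. So (17) gives $\sum_k\omega_ky_k\le C\varepsilon y_0$, and then (16) gives $\sum_{i<k}q_i\le C(y_0+k)$. Summing (25),
$$|z_k-z_0-b_*k|\le C\varepsilon(y_0+k).$$
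Fix $\varepsilon$ so small that Lemma 8 applies and, along every $\varepsilon$-chain,
$$\tfrac12y_k\le|z_k|\le2y_k,\qquad z_k\ge z_0-\tfrac12|z_0|+\tfrac12b_*k.$$
Since $z_k$ has constant sign, there are two possibilities:

* if $z_0<0$, then $y_k\le6y_0$ for all $k$;
* if $z_0>0$, then $y_k\ge y_0/8+b_*k/4$ for all $k$.

Fix $T$ as in Lemma 5. By Lemmas 5 and 7, there is a chain with $T/4\le M_0\le CT$ that contains an index $j$ with $y_j>6y_0$. This chain must have $z_0>0$. Hence $M_k\ge M_0/8\ge T/32\ge\bar M_\varepsilon$ at every stage, so the chain can be continued indefinitely, and $y_k\to\infty$.

By (17), $\omega_ky_k\to0$. By (16), $q_k$ is then bounded. Thus $E_k=q_k/y_k\to0$ and $\lambda_k\to0$. Now (25) shows that $z_{k+1}-z_k\to b_*$. Therefore
$$M_k^{p+1}\sim c_*\log(1/r_k),\qquad\xi_k/M_k\to-e_1.\tag{29}$$

Finally, let $u_k(x)=u(r_kx)/(M_kr_k)$. Since $E_k\to0$, (7) and (29) give $\nabla u_k\to-e_1$ in $L^1(D_1)$. Theorem B and (29) give $|\nabla u_k|\le C(1+|\log x_1|)$, and $u_k(0)=0$. By Morrey's inequality, $u_k\to-x_1$ uniformly on $D_1$. For $r_{k+1}\le|x|<r_k$ this says
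$$u(x)=-\big(c_*\log(1/|x|)\big)^{1/(p+1)}\big(x_1+o(|x|)\big).$$
The flattening map is $x+O(|x|^{1+\alpha})$, so the same expansion holds in the original variables. ∎
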